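\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\J}{\ensuremath{\mathcal{J}}}
\newcommand{\R}{\ensuremath{\mathcal{R}}}
\renewcommand{\L}{\ensuremath{\mathcal{L}}}
\renewcommand{\H}{\ensuremath{\mathcal{H}}}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Hbar{\ensuremath{\overline{\mathsf{H}}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\pv{#2}}}}
\def\krho{{\mathrm{KR}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Equidivisibility and profinite projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We characterize the finitely generated projective profinite
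  semigroups. A finitely generated pro-aperiodic semigroup is shown to
  be a retract of a free one if and only if it is equidivisible and
  its multiplication is open. Among semigroups with prosolvable
  subgroups, projectivity is equivalent to openness of the
  multiplication together with the vanishing of Leech's second
  cohomology groups, in analogy with Gruenberg's theorem for profinite
  groups. With no restriction on subgroups, we obtain a structure
  theorem in terms of presentations and of embedding problems for
  finitely many maximal subgroups. Along the way, the finitely
  generated KR-covers are identified as the equidivisible profinite
  semigroups satisfying a malnormality condition, which answers a
  question of Almeida and Costa in the finitely generated case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A profinite semigroup is \emph{projective} if every continuous
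homomorphism from a profinite semigroup onto it splits. The finitely
generated ones are the retracts of the finitely generated free
profinite semigroups. For profinite groups, the corresponding class is
described by a theorem of Gruenberg~\cite{Gruenberg}: it consists of
the groups of cohomological dimension at most one. For discrete
semigroups, Levi~\cite{Levi} recognized the free objects as the
equidivisible semigroups that admit a length function. Much less is
known for profinite semigroups. Zelenyuk~\cite{Zelenyuk} classified
the finite projective semigroups. Rhodes and Steinberg~\cite{RS08}
proved that closed subgroups of free profinite semigroups are
projective and that finite subsemigroups are bands. Almeida and
Steinberg~\cite{AS} determined which clopen submonoids of free
profinite monoids are free. To our knowledge, no general criterion for
projectivity has been available, even in the absence of subgroups.

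Two properties of free profinite and free pro-aperiodic semigroups
underlie much of the work on their structure: they are equidivisible,
and their multiplication is an open mapping
\cite{AC09,HRS,ACCZ,ACG}. Almeida and Costa~\cite{AC} related the
first property to projectivity. They introduced KR-covers, which are
the profinite semigroups that are projective with respect to two-sided
Karnofsky--Rhodes expansions, and proved that KR-covers are
equidivisible. They showed that the converse fails in general but
holds for letter super-cancellative semigroups, and they asked for a
characterization of KR-covers.

We show that, for finitely generated semigroups, these two properties
account for all of projectivity that does not involve groups: a
finitely generated pro-aperiodic semigroup is a retract of a free one
if and only if it is equidivisible and has open multiplication
(Theorem~\ref{t:aperiodic}). In the presence of subgroups a third
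elementary condition appears, which we call malnormality. A finitely
generated profinite semigroup is a KR-cover exactly when it is
equidivisible and malnormal (Theorem~\ref{t:KR}), and it is projective
with respect to all aperiodic morphisms exactly when, in addition, its
multiplication is open (Theorem~\ref{t:A-lifting}). One consequence is
a pro-aperiodic version of Sch\"utzenberger's criterion for a
subsemigroup of a free semigroup to be free.

The remaining obstruction is described in two ways. When the subgroups
are prosolvable, it is cohomological, and the vanishing of cohomology
already forces equidivisibility and malnormality. This yields an
analog of Gruenberg's theorem (Theorem~\ref{t:cohomology}) which, in
contrast with the case of groups, fails beyond solvability. In
general, we prove that a finitely generated projective semigroup is
built in finitely many steps, each of which freely adjoins one
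\J-class, and we give the exact condition that the maximal subgroups
of these \J-classes must satisfy (Theorem~\ref{t:structure}).

For a semigroup generated by indecomposable elements, our aperiodic
criterion is close to Sch\"utzenberger's theorem on star-free
languages~\cite{Schutzenberger}, and one of our lemmas adapts his
argument. The difficulty in general is that a projective semigroup may
have no indecomposable elements at all, so that there is no evident
choice of lifts for its generators. The anchors of
Section~\ref{sec:anchors} take the place of the missing letters.

\section{Preliminaries}
\label{sec:prelims}

Background on finite and profinite semigroups can be found
in~\cite{Almeida,RS09}. Homomorphisms between profinite semigroups are
always continuous, and finite generation is meant in the topological
sense. Throughout, $S$ is a profinite semigroup and $M=S^I$ is
obtained from $S$ by adjoining a new identity $I$ as an isolated
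point. Homomorphisms are extended by $I\mapsto I$. Factors, prefixes
and suffixes are taken in~$M$.

The semigroup $S$ is \emph{equidivisible}~\cite{MS} if, whenever
$uv=xy$ in $M$, there is $t\in M$ with $ut=x$ and $v=ty$, or with
$u=xt$ and $tv=y$. Factorizations of an element of $M$ into any number
of factors then have common refinements. We say that $S$ has
\emph{open multiplication} if the multiplication $S\times S\to S$ is
an open mapping. Equivalently, products of clopen subsets of $M$ are
clopen.

The following standard facts are used without further comment. If
$s=xsy$, then $s=x^\omega sy^\omega=x^{\omega+1}sy^{\omega+1}$. If one
of two \J-equivalent elements is a prefix of the other, then they are
\R-equivalent, and dually. Each \J-class $J$ is closed. It is regular
if $J^2\cap J\ne\emptyset$, and \emph{null} otherwise. If
$\varepsilon\in J$ is idempotent, then $J\cap\varepsilon M\varepsilon$
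is the maximal subgroup at $\varepsilon$, and $J=L_\varepsilon
R_\varepsilon$, where $L_s$ and $R_s$ denote the \L-class and the
\R-class of~$s$. Finally, a mapping $\theta$ defined on $M$ is
continuous if $M$ is covered by the images of finitely many continuous
mappings $\mu$ with compact domains such that each $\theta\circ\mu$ is
continuous.

We write \pv S, \pv A and \pv{LI} for the pseudovarieties of all
finite semigroups, of aperiodic semigroups, and of locally trivial
semigroups. For a pseudovariety of groups \pv H, the finite semigroups
whose subgroups lie in \pv H form the pseudovariety \Hbar. Both \pv S
and \pv A are of this form. A compact totally disconnected semigroup
is profinite~\cite{Numakura}, and it is pro-\Hbar\ if and only if its
closed subgroups are pro-\pv H. For a pseudovariety \pv W, a
homomorphism of finite semigroups is a \emph{\pv W-morphism} if the
preimage of each idempotent belongs to~\pv W.

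\subsection{Lifting properties}

Let $\pi:R\to T$ be an onto homomorphism of profinite semigroups. We
say that $S$ \emph{lifts along} $\pi$ if for every homomorphism
$\varphi:S\to T$ there is a homomorphism $\theta:S\to R$ with
$\pi\circ\theta=\varphi$. A pro-\pv V semigroup is \emph{\pv
  V-projective} if it lifts along all onto homomorphisms of pro-\pv V
semigroups. If it is generated by a finite set $A$, this amounts to
being a retract of the free pro-\pv V semigroup \Om AV. Projective
means \pv S-projective.

\begin{Lemma}
  \label{l:finite-lifting}
  A finitely generated pro-\pv V semigroup is \pv V-projective as soon
  as it lifts along all onto homomorphisms between members of\/~\pv V.
\end{Lemma}

\begin{proof}
  An onto homomorphism $R\to T$ of pro-\pv V semigroups is an inverse
  limit of onto homomorphisms $R_i\to T_i$ between members of \pv V.
  Given $S\to T$, the lifts $S\to R_i$ of the composites $S\to T_i$
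  form an inverse system of nonempty sets. These sets are finite
  because $S$ is finitely generated, so their inverse limit is
  nonempty.
\end{proof}

\begin{Remark}
  \label{r:restrict}
  To lift $\varphi$ along $\pi$, one may replace $T$ by $\varphi(S)$
  and $R$ by $\pi^{-1}(\varphi(S))$. Hence an \Hbar-projective
  semigroup lifts along all onto \pv A-morphisms. If \pv H is closed
  under extensions, then it lifts along all onto \Hbar-morphisms.
\end{Remark}

\subsection{Minimal homomorphisms}

Call an onto homomorphism of finite semigroups \emph{minimal} if its
kernel is a minimal nontrivial congruence. Every non-injective onto
homomorphism of finite semigroups is a composite of minimal ones, and
if it is a \pv W-morphism then so are the factors. Minimal
homomorphisms were classified by Rhodes~\cite{Rhodes}. We prove the
version that we need.

\begin{Lemma}
  \label{l:minimal}
  Let $\pi:R\to T$ be minimal. There are an ideal $K$ of $R$ and a
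  \J-class $J\subseteq K$ such that $B=K\setminus J$ is empty or an
  ideal, $\pi$ is injective on $B$, the fibers of $\pi$ meeting
  $R\setminus K$ are singletons, and one of the following holds:
  \begin{enumerate}
  \item[(M1)] $K^2\subseteq B$;
  \item[(M2)] $\pi(J)\cap\pi(B)=\emptyset$, and $\pi$ is injective on
    every \R-class of $J$ or on every \L-class of $J$;
  \item[(M3)] $J$ is regular, $\pi(J)\subseteq\pi(B)$, and $\pi$ is
    injective on every \H-class of~$J$;
  \item[(M4)] $J$ is regular, the kernel of $\pi$ is contained in \H,
    and the kernel of $\pi$ on a maximal subgroup of $J$ is a minimal
    normal subgroup.
  \end{enumerate}
  An \pv A-morphism does not satisfy \textup{(M4)}, and an
  \pv{LI}-morphism satisfies neither \textup{(M3)} nor \textup{(M4)}.
\end{Lemma}

\begin{proof}
  Let $K$ be minimal among the ideals on which $\pi$ is not injective,
  and let $J$ be a maximal \J-class in $K$. The kernel of $\pi|_K$,
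  extended by equality, is a nontrivial congruence on $R$, so it is
  the kernel of $\pi$. This gives the first assertions. If $J$ is
  null, then (M1) holds, so assume that $J$ is regular.

  For $\mathcal K\in\{\R,\L,\H\}$, let $\rho_{\mathcal K}$ be the
  intersection of $\mathcal K$ with $\ker\pi$. Suppose that
  $r,r'\in J$ are $\rho_\H$-related and let $x\in R$. As
  $xr\mathrel\R xr'$, these two elements either both lie in $B$, and
  then they are equal, or both lie in $J$, and then they are
  \L-equivalent to $r$. With the dual argument, this shows that
  $\rho_\H$ is a congruence. It is therefore trivial or equal to
  $\ker\pi$.

  If $\rho_\H=\ker\pi$, write the elements of $J$ in Rees coordinates
  $(x,g,y)$ over a maximal subgroup $G$, and let $Z$ be the kernel of
  $\pi|_G$. By Green's lemma, the fibers of $\pi$ in $J$ are the sets
  $\{x\}\times gZ\times\{y\}$. Multiplication by elements of $R$ acts
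  on the middle coordinate by translations, as long as the result
  stays in $J$. So each normal subgroup of $G$ contained in $Z$
  determines a congruence contained in $\ker\pi$, and (M4) holds.

  Let $\rho_\H$ be trivial. If $\pi(J)$ meets the ideal $\pi(B)$, then
  it is contained in it, and (M3) holds. Otherwise, two elements of
  $K$ with the same image both lie in $J$ or are equal, and it follows
  as above that $\rho_\R$ and $\rho_\L$ are congruences. They are not
  both equal to $\ker\pi$, so one is trivial and (M2) holds.

  In case (M4), the preimage of an idempotent contains a nontrivial
  group. In case (M3), an idempotent of $J$ and the element of $B$
  with the same image form a two-element semilattice.
\end{proof}

\section{Necessary conditions for projectivity}
\label{sec:necessary}

We first recall the notion of KR-cover from~\cite{AC}. Let
$\psi:A^+\to T$ be an onto homomorphism, with $A$ and $T$ finite. The
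\emph{two-sided Cayley graph} $\Gamma_\psi$ has vertex set $T^I\times
T^I$ and, for $x,y\in T^I$ and $a\in A$, an edge
\[
  (x,a,y):\ (x,\psi(a)y)\longrightarrow(x\psi(a),y)
\]
labeled by $a$. Each word $w$ labels a unique path $p_w$ from
$(I,\psi(w))$ to $(\psi(w),I)$. An edge lying on no directed cycle is
a \emph{transition edge}. Identifying two words when they have the
same image in $T$ and their paths use the same transition edges, one
obtains the \emph{two-sided Karnofsky--Rhodes expansion}
$T_\psi^\krho$. Its projection onto $T$ is an \pv{LI}-morphism
\cite[Remark~4.1]{AC}. The semigroup $S$ is a \emph{KR-cover} if every
homomorphism from $S$ onto a finite semigroup $T$ lifts to some
$T_\psi^\krho$. Every KR-cover is equidivisible
\cite[Theorem~6.1]{AC}.

\begin{Def}[Malnormal semigroup]
  We say that $S$ is \emph{malnormal} if, whenever $gsh=s$ with
  $s\in S$ and with $g$ and $h$ lying in subgroups of $M$, each of $g$
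  and $h$ is idempotent or \J-equivalent to $s$.
\end{Def}

Pro-aperiodic semigroups are malnormal. A nontrivial finite group with
a zero adjoined is not. This is the example of an equidivisible
semigroup which is not a KR-cover given in
\cite[Proposition~6.4]{AC}, and the next result generalizes it.

\begin{Prop}
  \label{p:KR-malnormal}
  Every KR-cover is malnormal.
\end{Prop}

\begin{proof}
  Suppose that $S$ is a KR-cover which is not malnormal. Up to
  symmetry, we have $gsh=s$, where $g,h$ are group elements,
  $g\ne e=g^\omega$, and $s$ is not a factor of $g$. Choose a
  homomorphism $x\mapsto\bar x$ from $S$ onto a finite semigroup $T$
  such that $\bar g\neq\bar e$ and $\bar s$ does not belong to the set
  $\Phi$ of factors of $\bar g$ in $T^I$. For $x\in T^I$ we have
  $\bar gx\mathrel\L\bar ex$, and if $\bar ex\in\Phi$ then
  $\bar ex\mathrel\R\bar e$. Hence
  \begin{equation}
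    \label{eq:Phi}
    \bar gx\in\Phi\iff\bar ex\in\Phi,
    \qquad\text{and}\qquad
    \bar ex\in\Phi\implies\bar gx\ne\bar ex.
  \end{equation}

  Let $\theta:S\to T_\psi^\krho$ be a lift. Call an edge $(x,a,y)$
  \emph{critical} if $x\in\Phi$ and $x\psi(a)\notin\Phi$. Critical
  edges are transition edges, and a path from $(I,\bar s)$ to
  $(\bar s,I)$ has exactly one. Let $u,u',w,v\in A^*$ represent
  $\theta(g),\theta(e),\theta(s),\theta(h)$, respectively. Both $uwv$
  and $u'w$ represent $\theta(s)$, so their paths have the same
  critical edge. Let $w'$ be the longest prefix of $w$ with
  $\bar e\psi(w')\in\Phi$. It is a proper prefix, as
  $\bar e\bar s=\bar s$. By the first part of~\eqref{eq:Phi}, the
  origins of the two critical edges have first components
  $\bar g\psi(w')$ and $\bar e\psi(w')$. These differ by the second
  part, a contradiction.
\end{proof}

\begin{Prop}
  \label{p:open}
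  If $S$ is finitely generated and lifts along all onto \pv
  A-morphisms, then $S$ has open multiplication.
\end{Prop}

\begin{proof}
  We use the Henckell--Sch\"utzenberger expansion~\cite{BR,HRS}. Let
  $A$ be a finite generating set of $S$. For a homomorphism $\varphi$
  from $S$ onto a finite semigroup $T$ and $w\in A^+$, put
  \[
    C_\varphi(w)=\{(\varphi(u),\varphi(v)):u,v\in A^*,\ uv=w\}.
  \]
  Since $C_\varphi(ww')=C_\varphi(w)\varphi(w')\cup
  \varphi(w)C_\varphi(w')$, these sets form a finite quotient of $A^+$
  which maps onto $T$. The projection is an \pv A-morphism, because
  $C_\varphi(w^3)=C_\varphi(w^4)$ when $\varphi(w)$ is idempotent. The
  expansions form an inverse system as $\varphi$ varies. As in
  Lemma~\ref{l:finite-lifting}, we may choose compatible lifts
  $\theta_\varphi$ of all the $\varphi$. It suffices to show that, for
  $x,y\in T$,
  \[
    \varphi^{-1}(x)\,\varphi^{-1}(y)
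    =\{s\in S:(x,y)\in\theta_\varphi(s)\},
  \]
  since the set on the right is open. The inclusion from left to right
  holds because $\theta_\varphi$ is a homomorphism. Conversely, let
  $(x,y)\in\theta_\varphi(s)$. For $\varphi'$ finer than $\varphi$,
  write $\theta_{\varphi'}(s)=C_{\varphi'}(w)$. Then
  $C_\varphi(w)=\theta_\varphi(s)$, so the value of $w$ in $S$ lies in
  $\varphi^{-1}(x)\varphi^{-1}(y)$, and it has the same image as $s$
  under $\varphi'$. As $\varphi^{-1}(x)\varphi^{-1}(y)$ is closed, it
  contains $s$.
\end{proof}

\section{Factorial sets and anchors}
\label{sec:anchors}

A nonempty subset $D$ of $M$ is \emph{factorial} if it contains all
factors of its elements. In particular, $I\in D$. We denote by $D^*$
the abstract submonoid of $M$ generated by $D$. A \emph{partial
  homomorphism} from $D$ to a semigroup $R$ is a mapping
$\theta:D\to R^I$ such that $\theta^{-1}(I)=\{I\}$ and
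$\theta(st)=\theta(s)\theta(t)$ whenever $st\in D$.

\begin{Lemma}
  \label{l:star}
  Let $S$ be equidivisible and let $D$ be factorial.
  \begin{enumerate}
  \item The set $D^*$ is factorial, and every partial homomorphism
    $\theta$ on $D$ extends to an abstract homomorphism $\theta^*$ on
    $D^*$.
  \item If $S$ is finitely generated and has open multiplication, then
    the closure of $D^*$ is a clopen factorial submonoid of $M$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  A refinement of a factorization into elements of $D$ is again a
  factorization into elements of $D$, and refining does not change the
  product of the images under $\theta$. Thus (1) follows from the
  existence of common refinements.

  Let $N$ be the closure of $D^*$. If $uv\in N$ and $U,V$ are open
  neighborhoods of $u,v$, then the open set $UV$ meets $D^*$. By (1),
  so do $U$ and $V$. Hence $N$ is factorial. If $A$ is a finite
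  generating set, then the closed sets $N$ and $M(A\setminus N)M$ are
  disjoint, and their union contains all products of generators. So
  they partition $M$.
\end{proof}

For the rest of this section, $S$ is finitely generated, equidivisible
and malnormal, $D$ is a clopen factorial subset of $M$, and
$E=M\setminus D$. Let $Y$ be the set of elements of $E$ having no
prefix in $D^*\cap E$. Note that $Y\cap D^*=\emptyset$. Consider the
quasi-order on $M$ given by
\[
  s\preceq c\iff s\in D^*cM.
\]
If $s=ucv\in Y$ with $u\in D^*$ and $c\in E$, then $u\in D$ and
$c\in Y$.

\begin{Def}[Anchor]
  A \emph{left anchor} for $D$ is a $\preceq$-maximal element of $Y$.
  Two left anchors $c,c'$ are \emph{equivalent} if
  $c\preceq c'\preceq c$. \emph{Right anchors} are defined dually.
\end{Def}

Equivalent left anchors are \J-equivalent, and an element
\R-equivalent to a left anchor is an equivalent left anchor. The next
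proposition shows that anchors behave like first occurrences of
letters outside~$D$.

\begin{Prop}
  \label{p:anchors}
  There are finitely many classes of left anchors. If $c_1,\dots,c_m$
  represent them, then $Y\subseteq\bigcup_iDc_iM$ and
  $E\setminus Y=(D^2\cap E)M$. Moreover, for each left anchor $c$
  there is an idempotent $e\in D$ with $ec=c$ such that, for all
  $u,u'\in D^*$ and $v,v'\in M$:
  \begin{enumerate}
  \item\label{i:prefix} every prefix of $ucv$ lying in $D^*$ is a
    prefix of $ue$;
  \item\label{i:unique} if $ucv=u'c'v'$ for a left anchor $c'$, then
    $c'$ is equivalent to $c$, and if $c'=c$ then $ue=u'e$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  Given a product of elements of $D$ which lies in $E$, its first
  partial product lying in $E$ belongs to $D^2$. This gives the
  formula for $E\setminus Y$. Let $A$ be a finite generating set. For
  the same reason, the closed set $(DA\cap E)M$ contains all products
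  of generators lying in the open set $E$, so it equals $E$. If
  $s=dav\in Y$ with $d\in D$, $a\in A$ and $da\in E$, then $a\notin
  D$, so that $s\preceq a$ and $a\in Y$. Thus every element of $Y$ is
  below a maximal element of the finite set $A\cap Y$. These maximal
  elements are therefore left anchors, and every left anchor is
  equivalent to one of them. This proves the first two assertions.

  Fix a left anchor $c$ and consider the closed set
  \[
    P=\{x\in D:c\in xcM\}.
  \]
  Since $c\in Y$, an element $x\in D^*$ with $c\in xcM$ belongs to
  $P$. In particular, $P$ is a submonoid. Let $x\in P$, say $c=xcy$.
  Then $c=x^{\omega+1}cy^{\omega+1}$, and $x^{\omega+1}$ is not
  \J-equivalent to $c$, as it lies in $D$. Malnormality gives
  $x^{\omega+1}=x^\omega$, whence $xc=c$.

  For $x,x'\in P$, equidivisibility applied to $xc=x'c$ gives $t$ such
  that $tc=c$ and either $xt=x'$ or $x't=x$. Then $t\in P$. So the
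  closed sets $xP$, with $x\in P$, form a chain, and there is an
  element $e$ in their intersection. For $x\in P$, we may write
  $e=xet$ with $t\in P$. Then $e=x^\omega et^\omega$, and so
  \begin{equation}
    \label{eq:right-zero}
    xe=e\qquad(x\in P).
  \end{equation}
  In particular, $e$ is idempotent, and $ec=c$.

  Both remaining assertions rely on the following observation. If
  $cv=xw$ with $x\in D^*$, then
  \begin{equation}
    \label{eq:split}
    c=xz\quad\text{and}\quad zv=w
    \quad\text{for a left anchor $z$ equivalent to $c$.}
  \end{equation}
  Indeed, $c$ is not a prefix of $x$ because $D^*$ is factorial, so
  equidivisibility provides $z$ satisfying the two equalities. As
  $c\notin D^*$, we have $z\in E$, and the maximality of $c$ applies.

  To prove \eqref{i:prefix}, let $ucv=pw$ with $p\in D^*$. We may
  assume that $p$ is not a prefix of $u$, so that $p=ux$ and $cv=xw$
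  with $x\in D^*$. By~\eqref{eq:split}, there is $x'\in D^*$ with
  $c\in xx'cM$. Then $xx'\in P$, and $ue=uxx'e=px'e$.

  For \eqref{i:unique}, we may assume by symmetry that $u'=ux$ and
  $cv=xc'v'$ with $x\in D^*$. Take $z$ as in~\eqref{eq:split}, so that
  $zv=c'v'$. One of the left anchors $z,c'$ is a prefix of the other.
  Hence they are equivalent, and therefore \R-equivalent. If $c'=c$,
  then $c=xz\in xcM$. Thus $x\in P$ and $u'e=uxe=ue$.
\end{proof}

The use of equidivisibility to show that stabilizers are chains is
known for relatively free profinite semigroups; see~\cite{HRS,ACG},
and~\cite{RS01} for an earlier approach to such results.

\section{Finitely generated KR-covers}
\label{sec:KR}

\begin{Thm}
  \label{t:KR}
  The following conditions are equivalent for a finitely generated
  profinite semigroup $S$:
  \begin{enumerate}
  \item $S$ is a KR-cover;
  \item $S$ is equidivisible and malnormal;
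  \item $S$ lifts along all onto \pv{LI}-morphisms.
  \end{enumerate}
\end{Thm}

The proof rests on two lemmas, for which we fix some notation that is
used again in Lemma~\ref{l:M3}. Let $S$ be finitely generated,
equidivisible and malnormal. Let $\pi:R\to T$ be minimal, with $K,J,B$
as in Lemma~\ref{l:minimal}, and let $\varphi:S\to T$ be a
homomorphism. Put
\[
  E=\varphi^{-1}(\pi(K)),\qquad D=M\setminus E.
\]
Then $D$ is clopen and factorial. For $d\in D$, let $\theta(d)$ be the
unique preimage of $\varphi(d)$. This defines a continuous partial
homomorphism. Its extension $\theta^*$ to $D^*$ is a lift of
$\varphi|_{D^*}$, so $\theta^*(s)\in K$ if and only if $s\in E$. When
$\varphi(s)\in\pi(B)$, let $\beta(s)$ be the unique preimage of
$\varphi(s)$ in $B$. Choose representatives $c_1,\dots,c_m$ of the
classes of left anchors for $D$, corresponding idempotents $e_i$ as in
Proposition~\ref{p:anchors}, and elements $r_i\in K$ with
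$\pi(r_i)=\varphi(c_i)$.

\begin{Lemma}
  \label{l:M1}
  In case \textup{(M1)}, the homomorphism $\varphi$ lifts to $R$.
\end{Lemma}

\begin{proof}
  The set $Z=E^2$ is closed, $MZM=Z$, and $\varphi(Z)\subseteq\pi(B)$.
  Let $X=M\setminus(Z\cup D^*)$. Note that
  \begin{equation}
    \label{eq:X}
    xzy\in X,\ z\in E\implies x,y\in D,\ z\in X.
  \end{equation}
  In particular, no element of $X$ has a factor in $D^*\cap E$. Number
  the $c_i$ so that those in $X$ are $c_1,\dots,c_k$. By
  Proposition~\ref{p:anchors} and~\eqref{eq:X}, we have
  $X\subseteq\bigcup_{i\le k}Dc_iD$. For $i\le k$, the element $c_i$
  is also a right anchor: if $c_i=xzy$ with $z\in E$, then $x\in D$,
  so $z\in D^*c_iM$ by maximality, and then $z\in Dc_iD$
  by~\eqref{eq:X}. Let $f_i$ be the idempotent attached to $c_i$ by
  the dual of Proposition~\ref{p:anchors}. Define
  \[
    \theta(s)=
    \begin{cases}
      \theta^*(s)&\text{if $s\in D^*$,}\\
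      \theta^*(ue_i)\,r_i\,\theta^*(f_iv)
      &\text{if $s=uc_iv$ with $u,v\in D^*$ and $i\le k$,}\\
      \beta(s)&\text{if $s\in Z$.}
    \end{cases}
  \]
  The cases cover $M$, and each formula gives a preimage of
  $\varphi(s)$. The first two cases are disjoint, as $D^*$ is
  factorial. The second formula is unambiguous by
  Proposition~\ref{p:anchors}\eqref{i:unique} and its dual.

  To see that $\theta$ is well defined, it remains to check that the
  first two formulas take values in $B$ when $s=tt'$ with $t,t'\in E$.
  In the first case, $t,t'\in D^*$ and $\theta^*(s)\in K^2\subseteq
  B$. In the second, one of $t,t'$ lies in $D^*$. Indeed, either $t$
  is a prefix of $u$, or $t'$ is a suffix of $v$, or $c_i=c'c''$ with
  $t=uc'$ and $t'=c''v$, and then one of $c',c''$ lies in $D$ because
  $c_i\notin Z$. Say $t\in D^*$. By
  Proposition~\ref{p:anchors}\eqref{i:prefix}, $t$ is a prefix of
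  $ue_i$. So $ue_i\in E$ and $\theta^*(ue_i)r_i\in K^2\subseteq B$.

  In each of the three cases, $\theta(ds)=\theta(d)\theta(s)$ and
  $\theta(sd)=\theta(s)\theta(d)$ for $d\in D$. For $s,t\in E$, both
  $\theta(st)$ and $\theta(s)\theta(t)$ equal $\beta(st)$. Thus
  $\theta$ preserves products. Finally, $D^*\setminus Z\subseteq D^3$,
  so $M$ is covered by $Z$, $D^3$ and the sets $Dc_iD$ with $i\le k$.
  The formulas are continuous in the corresponding compact sets of
  parameters, so $\theta$ is continuous.
\end{proof}

\begin{Lemma}
  \label{l:M2}
  In case \textup{(M2)}, the homomorphism $\varphi$ lifts to $R$.
\end{Lemma}

\begin{proof}
  By symmetry, assume that $\pi$ is injective on the \R-classes of
  $J$. Let $E_0=\varphi^{-1}(\pi(J))$. A factor of an element of $E_0$
  lies in $D\cup E_0$. For $s\notin E_0$, let $\theta(s)$ be the
  unique preimage of $\varphi(s)$.

  Let $s\in E_0$. By a \emph{head} of $s$ we mean an element
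  $\theta^*(p)$, where $p\in D^*\cap E$ is a prefix of $s$, or an
  element $\theta^*(ue_i)r_i$, where $u\in D^*$ and $uc_i$ is a prefix
  of $s$. By Proposition~\ref{p:anchors}, $s$ has a head, and even one
  with $p\in D^2$ or $u\in D$. All heads lie in $J$. Of any two heads
  of $s$, one is a prefix of the other. This follows from
  equidivisibility for two heads of the first kind, and from parts
  \eqref{i:prefix} and \eqref{i:unique} of the proposition in the
  other cases. Hence all heads of $s$ lie in one \R-class.

  For a head $h$ of $s$, there is $r\in R^I$ with
  $\pi(hr)=\varphi(s)$, and then $hr\in J$ and $hr\mathrel\R h$. So
  $\varphi(s)$ has exactly one preimage in the \R-class of the heads
  of $s$. Let $\theta(s)$ be that preimage. For each $h\in J$, the
  elements of $E_0$ having $h$ as a head with $p\in D^2$ or $u\in D$
  form a closed set. Since $\theta(s)$ is determined by $h$ and
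  $\varphi(s)$, the mapping $\theta$ is continuous.

  The equality $\theta(st)=\theta(s)\theta(t)$ needs to be checked
  only when $st\in E_0$. Then $\theta(s)\theta(t)\in J$, and it
  suffices to find a head of $st$ that is a prefix of
  $\theta(s)\theta(t)$. If $s\in E_0$, take a head of $s$. If $s\in D$
  and $t\in E_0$, take $\theta(s)h$ for a head $h$ of $t$. If
  $s,t\in D$, take $\theta^*(st)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:KR}]
  Condition (1) implies (2) by \cite[Theorem~6.1]{AC} and
  Proposition~\ref{p:KR-malnormal}. Condition (2) implies (3) by
  Lemmas~\ref{l:minimal}, \ref{l:M1} and~\ref{l:M2}. Condition (3)
  implies (1) because the projections $T_\psi^\krho\to T$ are
  \pv{LI}-morphisms.
\end{proof}

In particular, for finitely generated pro-aperiodic semigroups, being
a KR-cover is the same as being equidivisible.

\section{Projective pro-aperiodic semigroups}
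\label{sec:aperiodic}

\subsection{Lifting along aperiodic morphisms}

Open multiplication is exactly what is needed to pass from
\pv{LI}-morphisms to \pv A-morphisms.

\begin{Thm}
  \label{t:A-lifting}
  A finitely generated profinite semigroup lifts along all onto \pv
  A-morphisms if and only if it is equidivisible, is malnormal, and
  has open multiplication.
\end{Thm}

Before the proof, we record the case without subgroups. It follows
from Theorem~\ref{t:A-lifting} by Lemma~\ref{l:finite-lifting} and
Remark~\ref{r:restrict}.

\begin{Thm}
  \label{t:aperiodic}
  A finitely generated pro-aperiodic semigroup is \pv A-projective,
  that is, a retract of a free pro-aperiodic semigroup, if and only if
  it is equidivisible and has open multiplication.
\end{Thm}

We keep the notation of Section~\ref{sec:KR}. The description of the
fibers of $\theta^*$ below follows the pattern of Sch\"utzenberger's
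proof in~\cite{Schutzenberger}.

\begin{Lemma}
  \label{l:M3}
  In case \textup{(M3)}, if $S$ has open multiplication, then
  $\varphi$ lifts to $R$.
\end{Lemma}

\begin{proof}
  For $X\subseteq R$, let $D_k(X)=\{s\in D^k:\theta^*(s)\in X\}$. This
  is a finite union of products of fibers of $\theta:D\to R^I$, so it
  is clopen. We claim that, for $s\in D^*$,
  \begin{equation}
    \label{eq:B}
    \theta^*(s)\in B\iff s\in M\,D_3(B)\,M.
  \end{equation}
  The implication from right to left holds because $D^*$ is factorial.
  Conversely, write $s$ as a product of elements of $D$, and let
  $d_1\cdots d_n$ be a shortest block of consecutive factors whose
  image lies in $B$. It suffices to show that this block belongs to
  $D^3$. Assume that $n\ge3$ and put $w=d_2\cdots d_{n-1}$. If
  $w\in E$, then $\theta^*(w)$ and $\theta^*(d_1w)$ lie in $J$, so
  they are \L-equivalent. Then
  $\theta^*(d_1wd_n)\mathrel\L\theta^*(wd_n)$, and the latter element
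  is not in $B$, a contradiction. So $w\in D$, which proves the claim.

  Let $s\in D^*$. For $r\notin K$, the equality $\theta^*(s)=r$ is
  equivalent to $\varphi(s)=\pi(r)$. For $r\in B$, one must add the
  condition $\theta^*(s)\in B$. For $r\in J$, it is equivalent to
  \[
    \varphi(s)=\pi(r),\qquad \theta^*(s)\notin B,\qquad
    s\in D_2(R_r)\,M\cap M\,D_2(L_r).
  \]
  Indeed, if $\theta^*(s)\in J$, then $s$ has a prefix in $D^2\cap E$,
  and the image of every such prefix is \R-equivalent to
  $\theta^*(s)$. The dual holds for suffixes, and $\pi$ is injective
  on the \H-classes of~$J$.

  In view of~\eqref{eq:B}, every fiber of $\theta^*$ is thus the
  intersection of $D^*$ with a clopen set. Therefore $\theta^*$
  extends to a continuous homomorphism $\theta$ on the closure $N$ of
  $D^*$, and $\theta$ is a lift of $\varphi|_N$. By
  Lemma~\ref{l:star}, $N$ is clopen and factorial. For $s\notin N$, we
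  have $\varphi(s)\in\pi(K)=\pi(B)$, and we put $\theta(s)=\beta(s)$.
  If one of $s,t$ is not in $N$, then both $\theta(st)$ and
  $\theta(s)\theta(t)$ equal $\beta(st)$. So $\theta$ is the required
  lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A-lifting}]
  The conditions are necessary by Theorem~\ref{t:KR} and
  Proposition~\ref{p:open}. They are sufficient by
  Lemmas~\ref{l:minimal}, \ref{l:M1}, \ref{l:M2} and~\ref{l:M3}.
\end{proof}

\begin{Remark}
  \label{r:free}
  A finitely generated \pv V-projective semigroup $S$ generated by
  $A=S\setminus S^2$ is free on $A$. Indeed, $A$ is finite, and a
  section of $\Om AV\to S$ must send each $a\in A$ to the letter $a$,
  so it is onto. Thus Theorem~\ref{t:aperiodic} contains a Levi type
  characterization of \Om AA.
\end{Remark}

None of the three conditions of Theorem~\ref{t:A-lifting} follows from
the other two. The two-element null semigroup fails only
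equidivisibility, and a nontrivial finite group with a zero adjoined
fails only malnormality. For $|A|=2$, the semigroup \Om A{LI} is a
KR-cover \cite[Proposition~5.4]{AC}, but it is not \pv A-projective by
Remark~\ref{r:free}, so its multiplication is not open.

Finite generation cannot be dropped from Theorem~\ref{t:aperiodic}.
With the left zero multiplication, the compact space $\mathbb
N\cup\{\infty\}$ is equidivisible and has open multiplication. It is a
continuous image of the disjoint union of the closures of the sets of
even and of odd numbers, and this mapping has no continuous section.

\subsection{Subsemigroups of free pro-aperiodic semigroups}

A subsemigroup $N$ of a semigroup $F$ satisfies
\emph{Sch\"utzenberger's condition} if, for $t\in F$, the relations
$u,v,ut,tv\in N$ imply $t\in N$. When $F$ is a free semigroup, this
condition characterizes the free subsemigroups~\cite{BPR}.

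\begin{Cor}
  Let $A$ be finite. A finitely generated closed subsemigroup $N$ of
  $F=\Om AA$ which satisfies Sch\"utzenberger's condition is \pv
  A-projective.
\end{Cor}

\begin{proof}
  By Theorem~\ref{t:aperiodic}, $F$ is equidivisible and has open
  multiplication. The condition makes $N$ equidivisible. Let $U,V$ be
  clopen in $N$, and suppose that $uv$, with $u\in U$ and $v\in V$, is
  not interior to the closed set $UV$ in $N$. Let $C$ be a finite
  generating set of $N$. As $F$ is metrizable, there are products
  $s_n\notin UV$ of elements of $C$ converging to $uv$. For large $n$,
  we may write $s_n=u_nv_n$ in $F$ with $u_n\to u$ and $v_n\to v$.

  By equidivisibility, $u_n=x_np_n$ and $v_n=q_ny_n$ with
  $x_n,y_n\in N^I$ and $p_nq_n\in C$. Passing to a subsequence, assume
  that $p_nq_n=c$ is constant and that $x_n,p_n,q_n,y_n$ converge to
  $x,p,q,y$. The equalities $xp=u$, $pv=cy$, $uq=xc$ and $qy=v$ give
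  $p,q\in N^I$. Then $s_n=(x_np)(qy_n)\in UV$ for large $n$, a
  contradiction. So $N$ has open multiplication, and
  Theorem~\ref{t:aperiodic} applies.
\end{proof}

\section{Projectivity and cohomology}
\label{sec:cohomology}

We use the continuous version of Leech's cohomology~\cite{Leech} (see
also~\cite{BW}). Let $p$ be a prime. A \emph{$p$-module} for $S$
consists of a homomorphism $\varphi$ from $S$ onto a finite semigroup
$T$ and a finite $\mathbb F_p$-vector space $U=\bigoplus_{t\in T}U_t$
with commuting linear left and right actions of $T$ such that
$xU_t\subseteq U_{xt}$ and $U_tx\subseteq U_{tx}$. The semigroup $S$
acts through $\varphi$. A \emph{cocycle} is a continuous mapping
$z:S\times S\to U$ such that $z(s,t)\in U_{\varphi(st)}$ and
\[
  z(s,t)u+z(st,u)=sz(t,u)+z(s,tu).
\]
It is a \emph{coboundary} if $z(s,t)=sc(t)-c(st)+c(s)t$ for a
continuous mapping $c:S\to U$ with $c(s)\in U_{\varphi(s)}$. The group
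of cocycles modulo coboundaries is denoted $H^2(S,U)$.

\begin{Thm}
  \label{t:cohomology}
  Let $\varpi$ be a nonempty set of primes and let \pv H be the
  pseudovariety of all solvable $\varpi$-groups. A finitely generated
  pro-\Hbar\ semigroup $S$ is \Hbar-projective if and only if it has
  open multiplication and $H^2(S,U)=0$ for every $p\in\varpi$ and
  every $p$-module~$U$.
\end{Thm}

Call an onto homomorphism $R\to T$ of finite semigroups
\emph{$p$-affine} if its fibers $R_t$ can be given structures of
affine spaces over $\mathbb F_p$ for which all the multiplication
mappings $R_t\times R_{t'}\to R_{tt'}$ are affine. The next lemma is
the usual interpretation of $H^2$.

\begin{Lemma}
  \label{l:affine}
  The groups $H^2(S,U)$ vanish for all $p$-modules $U$ if and only if
  $S$ lifts along all $p$-affine homomorphisms.
\end{Lemma}

\begin{proof}
  Let $R\to T$ be $p$-affine and let $\varphi:S\to T$ be a
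  homomorphism, which we may assume to be onto. Let $U_t$ be the space
  of translations of $R_t$, and write the linear part of
  $R_t\times R_{t'}\to R_{tt'}$ as $(a,b)\mapsto at'+tb$. By
  associativity, this defines a $p$-module. If $\sigma:S\to R$ is any
  continuous mapping lifting $\varphi$, then
  $z(s,t)=\sigma(s)\sigma(t)-\sigma(st)$ is a cocycle. If $z$ is the
  coboundary of $c$, then $\sigma-c$ is a homomorphism.

  Conversely, let $z$ be a cocycle with values in $U$. Choose a finite
  quotient $T'$ of $S$, finer than $T$, through which $z$ factors. For
  $t\in T'$, let $R_t$ be a copy of the component of $U$ indexed by
  the image of $t$. The formula $a\cdot b=at'+tb+z(t,t')$, for
  $a\in R_t$ and $b\in R_{t'}$, makes the disjoint union of the $R_t$
  a semigroup with a $p$-affine projection onto $T'$. If $c$ lifts
  $S\to T'$, then $z$ is the coboundary of $-c$.
\end{proof}

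The main point is that lifting along affine homomorphisms has
combinatorial consequences. The construction in the next proof is a
two-sided form of the classical Magnus embedding.

\begin{Prop}
  \label{p:flows}
  Let $\varpi$ be a nonempty set of primes. If the closed subgroups of
  $S$ are pro-$\varpi$ groups and $S$ lifts along all $p$-affine
  homomorphisms with $p\in\varpi$, then $S$ is equidivisible and
  malnormal.
\end{Prop}

\begin{proof}
  Let $s\mapsto\bar s$ be a homomorphism from $S$ onto a finite
  semigroup $T$, and let $p\in\varpi$. Consider the two-sided Cayley
  graph of $T$ over the alphabet $T$. The monoid $T^I$ acts on the
  edges by $t(x,a,y)t'=(tx,a,yt')$. For $t\in T$, let $R_t$ be the set
  of $\mathbb F_p$-linear combinations of edges $(x,a,y)$ with $xay=t$
  whose boundary is $(t,I)-(I,t)$. It is an affine space containing
  the edge $(I,t,I)$. The formula $c\cdot c'=ct'+tc'$, for $c\in R_t$
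  and $c'\in R_{t'}$, makes the union of the $R_t$ a semigroup with a
  $p$-affine projection onto $T$. So there is a mapping $\theta$ with
  \begin{equation}
    \label{eq:derivation}
    \theta(s)\in R_{\bar s},\qquad
    \theta(st)=\theta(s)\bar t+\bar s\theta(t).
  \end{equation}
  We also put $\theta(I)=0$. The boundary condition has the following
  consequence.
  \begin{itemize}
  \item[$(*)$] Let $\Lambda$ be a set of vertices which contains
    $(I,\bar s)$ but not $(\bar s,I)$, and which no edge enters from
    outside. Then the coefficients in $\theta(s)$ of the edges leaving
    $\Lambda$ add up to $1$.
  \end{itemize}

  Write $P\le Q$ if there is a possibly empty path from the vertex $P$
  to the vertex $Q$. Let $s=uv=xy$ in $S$, and put $P=(\bar u,\bar v)$
  and $Q=(\bar x,\bar y)$. By~\eqref{eq:derivation}, every edge in the
  support of $\theta(s)$ has both ends below $P$ or both ends above
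  $P$, and likewise for $Q$. By $(*)$, some edge in the support leaves
  the set of vertices below $P$. Its origin is then both below and
  above $P$, and it is comparable with $Q$. So $P$ and $Q$ are
  comparable. This means that there is $t\in T^I$ with $\bar ut=\bar
  x$ and $\bar v=t\bar y$, or with $\bar u=\bar xt$ and $t\bar v=\bar
  y$. As $T$ varies, one of the alternatives holds cofinally, and by
  compactness it holds in $M$. Hence $S$ is equidivisible.

  Suppose that $S$ is not malnormal. Take $g,s,h,e,T,\Phi$ as in the
  first paragraph of the proof of Proposition~\ref{p:KR-malnormal},
  and put $f=h^\omega$. Let $p\in\varpi$ divide the order of $\bar g$.
  Replacing $g,h$ by $g^n,h^n$ for a suitable $n$ prime to $p$, we may
  assume that the orders of $\bar g$ and $\bar h$ are powers of $p$.
  Take $\theta$ for this $T$ and this $p$. As before, call an edge
  $(x,a,y)$ critical if $x\in\Phi$ and $xa\notin\Phi$, and let $c$ be
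  the part of $\theta(s)$ supported on critical edges. By $(*)$, its
  coefficients add up to $1$. In the sum
  \[
    \theta(s)=\theta(g)\bar s\bar h+\bar g\,\theta(s)\,\bar h
    +\bar g\bar s\,\theta(h),
  \]
  the first and last terms involve no critical edges. So $c$ is the
  critical part of $\bar g\theta(s)\bar h$. Since $s=esf$, it is also
  the critical part of $\bar e\theta(s)\bar f$.

  The mapping $\gamma:(x,a,y)\mapsto(\bar gx,a,y\bar h)$ permutes the
  edges with $\bar ex=x$ and $y\bar f=y$, and its order is a power of
  $p$. By~\eqref{eq:Phi}, it permutes the critical ones among them and
  fixes none of these. Since $\gamma$ maps $\bar e\theta(s)\bar f$ to
  $\bar g\theta(s)\bar h$, it fixes $c$. So the coefficients of $c$
  are constant on orbits whose sizes are divisible by $p$, and they
  add up to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cohomology}]
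  If a fiber of a $p$-affine homomorphism contains a group, and its
  identity is taken as the origin, then the group operation is
  addition. So $p$-affine homomorphisms with $p\in\varpi$ are
  \Hbar-morphisms. The conditions are therefore necessary by
  Remark~\ref{r:restrict}, Proposition~\ref{p:open} and
  Lemma~\ref{l:affine}.

  Conversely, assume that they hold. By Lemma~\ref{l:affine},
  Proposition~\ref{p:flows} and Lemmas~\ref{l:M1}, \ref{l:M2}
  and~\ref{l:M3}, $S$ lifts along minimal homomorphisms of types
  (M1)--(M3). By Lemma~\ref{l:finite-lifting}, it remains to show that
  a minimal homomorphism of type (M4) with domain in \Hbar\ is
  $p$-affine for some $p\in\varpi$. In the notation of the proof of
  Lemma~\ref{l:minimal}, $Z$ is a minimal normal subgroup of a
  solvable $\varpi$-group, so it is an elementary abelian $p$-group
  with $p\in\varpi$. The fibers are singletons or cosets $gZ$, on
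  which $Z$ acts by right translation. Each multiplication mapping
  between fibers is constant, or a left or right translation in $G$,
  or of the form $(x,y)\mapsto xky$ for an entry $k$ of the sandwich
  matrix. All of these are affine.
\end{proof}

\begin{Remark}
  \label{r:nonsolvable}
  For profinite groups, a Frattini argument reduces all embedding
  problems to those with abelian kernel~\cite{Gruenberg,RZ}. There is
  no such reduction for semigroups. If \pv H consists of all solvable
  groups, then the free pro-\Hbar\ semigroup on two letters satisfies
  the conditions of Theorem~\ref{t:cohomology} for all primes. By
  Remark~\ref{r:free} it is not projective, since it does not map onto
  the alternating group of degree five.
\end{Remark}

\section{The structure of projective profinite semigroups}
\label{sec:structure}

In this section, \pv H is an arbitrary pseudovariety of groups and $S$
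is generated by a finite set $A$.

\subsection{Layers}

\begin{Def}[Layer]
  A \emph{layer} of $S$ is a pair $(N,J)$, where $N$ is a clopen
  factorial submonoid of $M$ and $J$ is a maximal \J-class in
  $M\setminus N$. We write $N[J]$ for the closed submonoid generated
  by the closed factorial set $N\cup J$. The layer is
  \emph{\Hbar-free} if every continuous partial homomorphism from
  $N\cup J$ to a member of \Hbar\ extends to a homomorphism on $N[J]$.
\end{Def}

Thus, for a pro-\Hbar\ semigroup, freeness says that the partial
multiplication table of $N\cup J$ is a pro-\Hbar\ presentation of
$N[J]$. There are only finitely many layers. Indeed, by density of the
products of generators, $N$ is generated by $A\cap N$ and
$M\setminus N=M(A\setminus N)M$, so that $J$ meets $A$. For the same
reason, every proper clopen factorial submonoid is the first component
of a layer.

\begin{Lemma}
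  \label{l:frame}
  Let $S$ be equidivisible and malnormal, and let $(N,J)$ be a layer.
  \begin{enumerate}
  \item If $J$ is null and $c\in J$, then there are idempotents
    $e,f\in N$ with $ecf=c$ such that each element of $J$ has a unique
    expression $ucv$ with $u\in Ne$ and $v\in fN$.
  \item Let $J$ be regular, and let $G$ be the maximal subgroup at an
    idempotent $\varepsilon\in J$. There are
    $l_1,\dots,l_m\in L_\varepsilon$, $r_1,\dots,r_n\in R_\varepsilon$
    and idempotents $e_i,f_j\in N$, with $e_il_i=l_i$ and
    $r_jf_j=r_j$, such that each element of $J$ has a unique
    expression
    \begin{equation}
      \label{eq:coordinates}
      u\,l_i\,g\,r_j\,v\qquad(u\in Ne_i,\ g\in G,\ v\in f_jN).
    \end{equation}
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We apply Proposition~\ref{p:anchors} and its dual with $D=N$, so
  that $D^*=N$ and $Y=M\setminus N$. Let $J$ be null. If $xzy\in J$
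  and $z\notin N$, then $z\in J$ and $x,y\in N$. Hence
  $J\subseteq NcN$, and $c$ is both a left and a right anchor. Now (1)
  follows from Proposition~\ref{p:anchors}\eqref{i:unique} and its
  dual.

  In (2), let the $l_i$ represent the classes of left anchors
  contained in $J$. As these classes are unions of \R-classes, we may
  take $l_i\in L_\varepsilon$. Choose the $r_j$ dually, and let
  $e_i,f_j$ be the attached idempotents. An element
  $l\in L_\varepsilon$ has the form $ul_iw$ with $u\in Ne_i$. Then
  $l=ul_i(\varepsilon w\varepsilon)$, and
  $\varepsilon w\varepsilon\in G$. With the dual statement and
  $J=L_\varepsilon R_\varepsilon$, this gives the existence
  of~\eqref{eq:coordinates}. The data $i,j,u,v$ are unique by
  Proposition~\ref{p:anchors}\eqref{i:unique} and its dual. So is $g$,
  because $ul_i\in L_\varepsilon$ and $r_jv\in R_\varepsilon$.
\end{proof}

By compactness, these expressions depend continuously on the element
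of $J$. For each layer with $J$ regular, we fix data as in
Lemma~\ref{l:frame}(2); the theorem below holds for every choice. Put
\[
  \Sigma=\{(j,w,i):w\in f_jNe_i,\ r_jwl_i\in G\},\qquad
  \sigma(j,w,i)=r_jwl_i.
\]
We view the compact set $\Sigma$ as the set of edges of a bipartite
graph on the $m+n$ indices, the \emph{sandwich graph} of the layer,
labeled in $G$ by $\sigma$. If the product of two elements of $J$ lies
in $J$, then it is given by
\begin{equation}
  \label{eq:product}
  (ul_igr_jv)(u'l_{i'}g'r_{j'}v')
  =u\,l_i\,\bigl(g\,\sigma(j,vu',i')\,g'\bigr)\,r_{j'}\,v'.
\end{equation}
In particular, $\Sigma$ is nonempty. The next condition is in the
spirit of relative projectivity of profinite groups~\cite{Haran}.

\begin{Def}[Projectivity over the sandwich graph]
  \label{d:relative}
  The group $G$ is \emph{\pv H-projective over $\Sigma$} if the
  following holds. Let $q:P\to Q$ be an onto homomorphism of groups in
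  \pv H, let $\alpha:G\to Q$ be a homomorphism, and let
  $\tau:\Sigma\to P$ be a continuous mapping with
  $q\circ\tau=\alpha\circ\sigma$. Then there are a homomorphism
  $\alpha':G\to P$ lifting $\alpha$ and elements $a_i,b_j\in\ker q$
  such that
  \[
    \alpha'(\sigma(j,w,i))=b_j\,\tau(j,w,i)\,a_i
    \qquad\text{for all $(j,w,i)\in\Sigma$.}
  \]
\end{Def}

\subsection{The structure theorem}

Taking for \pv H the class of all finite groups, the next result
describes all finitely generated projective profinite semigroups.

\begin{Thm}
  \label{t:structure}
  A finitely generated pro-\Hbar\ semigroup $S$ is \Hbar-projective if
  and only if the following conditions hold:
  \begin{enumerate}
  \item $S$ is equidivisible, is malnormal, and has open
    multiplication;
  \item every layer of $S$ is \Hbar-free;
  \item for every layer $(N,J)$ with $J$ regular, the maximal subgroup
    of $J$ is \pv H-projective over the sandwich graph.
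  \end{enumerate}
\end{Thm}

The necessity of (2) is a special case of the following lemma.

\begin{Lemma}
  \label{l:extension}
  Let $S$ be \Hbar-projective and let $W\subseteq M$ be closed and
  factorial. Every continuous partial homomorphism from $W$ to a
  semigroup $R\in\Hbar$ extends to a homomorphism on $M$.
\end{Lemma}

\begin{proof}
  Extend the given mapping from $W\cap S$ to a continuous mapping
  $\theta:S\to R$. The products $st$ with
  $\theta(st)\ne\theta(s)\theta(t)$ form a closed set $Z$, and the
  closed set $MZM$ is disjoint from $W$. Choose a homomorphism
  $\varphi$ from $S$ onto a finite semigroup under which the images of
  $MZM$ and $W$ are disjoint, and put $F=\varphi^{-1}(\varphi(MZM))$.
  The union of $F\times R$ with the graph of $\theta$ is a closed
  subsemigroup of $S\times R$ which projects onto $S$. The second
  component of a section of this projection agrees with $\theta$
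  outside $F$, and hence on $W\cap S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
  Assume (1)--(3). By Lemma~\ref{l:finite-lifting}, it suffices to
  lift a homomorphism $\varphi:S\to T$ along an onto homomorphism
  $\pi:R\to T$ in \Hbar. For a layer $(N,J)$, the submonoid $N[J]$ is
  clopen and factorial by Lemma~\ref{l:star}. Starting from $N=\{I\}$
  and passing repeatedly from $N$ to some $N[J]$, we reach $M$ in
  finitely many steps. So it is enough to extend a lift $\theta$ of
  $\varphi|_N$ to a lift of $\varphi|_{N[J]}$. By (2) and density, it
  suffices to extend $\theta$ to a continuous partial homomorphism on
  $N\cup J$ which lifts $\varphi$.

  If $J$ is null, choose $r\in R$ with $\pi(r)=\varphi(c)$, and put
  $\theta(ucv)=\theta(u)r\theta(v)$ for the expressions of
  Lemma~\ref{l:frame}(1). This is a partial homomorphism, since a
  product lying in $J$ has one of its two factors in $N$.

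  If $J$ is regular, let $Q=\varphi(G)$, and let $\varepsilon'$ be an
  idempotent in the minimum ideal of $\pi^{-1}(Q)$. Then
  $P=\varepsilon'\pi^{-1}(Q)\varepsilon'$ is a group in \pv H which
  $\pi$ maps onto $Q$. Choose preimages $l_i'\in R\varepsilon'$ of
  $\varphi(l_i)$ and $r_j'\in\varepsilon'R$ of $\varphi(r_j)$. The
  mapping $\tau(j,w,i)=r_j'\theta(w)l_i'$ sends $\Sigma$ into $P$.
  Take $\alpha',a_i,b_j$ as in Definition~\ref{d:relative} for
  $\alpha=\varphi|_G$, and put
  \[
    \theta(u\,l_i\,g\,r_j\,v)
    =\theta(u)\,l_i'\,a_i\,\alpha'(g)\,b_j\,r_j'\,\theta(v)
  \]
  for the expressions~\eqref{eq:coordinates}. This mapping is
  continuous, lifts $\varphi$, and is compatible with multiplication
  by elements of $N$. It is compatible with~\eqref{eq:product} by the
  choice of $\alpha',a_i,b_j$. Hence $S$ is \Hbar-projective.

  Conversely, let $S$ be \Hbar-projective. Then (1) holds by
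  Remark~\ref{r:restrict} and Theorem~\ref{t:A-lifting}, and (2) holds
  by Lemma~\ref{l:extension}. To prove (3), let $q,\alpha,\tau$ be as
  in Definition~\ref{d:relative}. Extend $\tau$ continuously to all
  triples $(j,w,i)$ with $w\in f_jNe_i$. Let $S_P$ be the topological
  sum of $N\setminus\{I\}$, of a zero, and of the space of tuples
  $(u,i,x,j,v)$ with $u\in Ne_i$, $x\in P$ and $v\in f_jN$. Let $N$
  multiply tuples through their first and last components, and put
  \[
    (u,i,x,j,v)(u',i',x',j',v')
    =\bigl(u,i,\,x\,\tau(j,vu',i')\,x',\,j',v'\bigr).
  \]
  Then $S_P$ is a compact totally disconnected semigroup whose closed
  subgroups are pro-\pv H, so it is pro-\Hbar. Define $S_Q$ in the
  same way from $q\circ\tau$. The homomorphism $q$ induces an onto
  homomorphism $S_P\to S_Q$.

  By~\eqref{eq:product}, the identity on $N$ and the mapping
  $ul_igr_jv\mapsto(u,i,\alpha(g),j,v)$ on $J$ form a continuous
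  partial homomorphism to $S_Q$. It extends to $N[J]$ by (2), applied
  to the finite quotients of $S_Q$, and then to $M$ by sending the
  complement of $N[J]$ to zero. Let $\Theta:S\to S_P$ be a lift. It is
  the identity on $N$, and
  \[
    \Theta(l_igr_j)=(e_i,i,\beta_{ij}(g),j,f_j)
  \]
  for some continuous mappings $\beta_{ij}:G\to P$ lifting $\alpha$.
  Applying $\Theta$ to $(l_igr_j)\,w\,(l_{i'}g'r_{j'})$, where
  $(j,w,i')\in\Sigma$, we obtain
  \begin{equation}
    \label{eq:beta}
    \beta_{ij}(g)\,\tau(j,w,i')\,\beta_{i'j'}(g')
    =\beta_{ij'}\bigl(g\,\sigma(j,w,i')\,g'\bigr).
  \end{equation}
  Fix $(j_0,w_0,i_0)\in\Sigma$, with images $z$ under $\sigma$ and
  $z'$ under $\tau$. Put
  \[
    \alpha'(g)=\beta_{i_0j_0}(gz^{-1})z',\qquad
    a_i=\beta_{ij_0}(z^{-1})z',\qquad
    b_j=\beta_{i_0j}(\varepsilon).
  \]
  Then $\alpha'$ lifts $\alpha$, and $a_i,b_j\in\ker q$. The
  instances of~\eqref{eq:beta} at the fixed edge show that $\alpha'$
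  is a homomorphism and that $\beta_{ij}(g)=a_i\alpha'(g)b_j$.
  Substituting this in~\eqref{eq:beta} with $g=g'=\varepsilon$ gives
  $b_j\tau(j,w,i')a_{i'}=\alpha'(\sigma(j,w,i'))$, as required.
\end{proof}

The theorem exhibits each finitely generated projective semigroup as
the top of a finite tower of presentations. By
Lemma~\ref{l:frame}(1), a step with $J$ null adjoins one generator $c$
subject only to the relation $ecf=c$. For trivial \pv H, conditions
(2) and (3) follow from (1) by Theorem~\ref{t:aperiodic}. In general
neither may be omitted. The semigroup of Remark~\ref{r:nonsolvable}
has only null layers, so it fails only (2) with respect to \pv S. An
example failing only (3) is provided by the finite case, in which we
obtain an intrinsic counterpart of Zelenyuk's
classification~\cite{Zelenyuk}.

\begin{Cor}
  A finite semigroup is \pv A-projective if and only if it is an
  equidivisible band. It is projective if and only if, in addition,
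  none of its sandwich graphs has a cycle.
\end{Cor}

\begin{proof}
  A finite equidivisible semigroup is a union of groups
  \cite[Theorem~1.9]{MS}, so the first assertion follows from
  Theorem~\ref{t:aperiodic}. Finite projective semigroups are
  bands~\cite{RS08}, and they are equidivisible. In an equidivisible
  band, the equality $e\cdot f=ef\cdot ef$ shows that the \J-classes
  form a chain. So $N[J]=N\cup J$ for every layer, and all layers are
  free. Since $G$ is trivial, condition (3) of
  Theorem~\ref{t:structure} says that every labeling of $\Sigma$ by a
  finite group has the form $(j,w,i)\mapsto b_j^{-1}a_i^{-1}$. This
  holds exactly when $\Sigma$ has no cycle, two parallel edges being
  counted as a cycle.
\end{proof}

For example, the $2\times2$ rectangular band is \pv A-projective but
not projective, its sandwich graph being a square.

Finite generation gave us finitely many classes of anchors, so that
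lifts could be chosen independently for each class. Without it, the
choices have to be made continuously, and we leave the following
question open.

\begin{Problem}
  Which topological condition must be added to equidivisibility and
  malnormality to characterize the KR-covers that are not finitely
  generated?
\end{Problem}

\end{document}
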